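\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bPhi}{\bm{\Phi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
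\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Nonconvex Spike Deconvolution at Any Separation\\ and Any Dynamic Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spike deconvolution asks for the amplitudes and locations of $r$ point sources given $2n+1$ low-pass Fourier measurements. Ferreira Da Costa and Chi showed that adaptively preconditioned gradient descent on the least-squares loss converges locally when the separation $\Delta$ of the sources satisfies $(n+1)\Delta\gtrsim\sqrt{\kappa}$, where $\kappa$ is the dynamic range. We remove this hypothesis. For all $r\le n$ and all nonzero complex amplitudes, the loss has no spurious stationary point whose locations lie within $c\min\{\Delta,1/(n+1)\}$ of the true ones, entrywise, where $c$ is an explicit absolute constant. A damped and clipped version of the same diagonal method converges linearly from such a neighborhood, starting from arbitrary amplitudes. As soon as $(n+1)\Delta>1$, its entrywise rate and its sensitivity to noise are bounded in terms of $(n+1)\Delta$ alone. The range $r\le n$, the order of the radius and the threshold $1$ are optimal, and the condition $(n+1)\Delta\gtrsim\sqrt\kappa$ is necessary for the unmodified method. In place of Hessian bounds, the proof uses an explicit descent direction, obtained by moving the zeros of the residual onto the true locations.
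\end{abstract}

\tableofcontents

\section{Introduction}

Spike deconvolution, or super-resolution, consists of locating point sources that have been blurred by a band-limited point spread function (PSF). It arises in radar, microscopy and channel estimation. Subspace methods~\cite{moitra,fannjiang} and convex programs~\cite{candes} solve it under separation conditions that do not involve the amplitudes of the sources.

A cheaper approach is to fit the amplitudes and locations directly, by running a first-order method on the least-squares loss. This loss is nonconvex, and the known guarantees deteriorate when strong and weak sources coexist, or when the sources come close to the resolution limit. Ferreira Da Costa and Chi~\cite{FC} gave an entrywise analysis of preconditioned gradient descent (GD) for this problem and asked how far their separation condition can be relaxed. This paper answers that question.

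\subsection{Observation model}

We use the model of~\cite{FC}, with noise added. Let $n\ge1$, $N=2n+1$ and $M=n+1$. A parameter $\btheta=(\ba,\btau)\in\bbC^r\times\bbR^r$ defines the measure $\mu(\btheta)=\sum_j a_j\delta_{\tau_j}$ on $\bbR/\bbZ$. Given the ground truth $\btheta^\star$, we observe $\bx=\bPhi\mu(\btheta^\star)+\bw\in\bbC^N$, where
\[
 (\bPhi\mu)_k=g_k\int e^{-2\pi ikt}\rd\mu(t),\qquad g_k=\sqrt{\frac1M\Big(1-\frac{|k|}{M}\Big)},\qquad |k|\le n .
\]
The adjoint is $(\bPhi^*\bw)(t)=\sum_k g_kw_ke^{2\pi ikt}$, and $\bPhi^*\bPhi$ is convolution with the Fej\'er kernel $F_N(t)=\sin^2(\pi Mt)/(M\sin\pi t)^2$. The loss is
\begin{equation}\label{eq:loss}
 \cL(\btheta)=\tfrac12\norm{\bPhi\mu(\btheta)-\bx}_2^2 .
\end{equation}
Let $\Delta>0$ be the smallest wrap-around distance between two true locations, with $\Delta=1$ if $r=1$. The normalized separation and the dynamic range are
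\[
 d=(n+1)\Delta,\qquad \kappa=\max_j|a_j^\star|\big/\min_j|a_j^\star| .
\]

\subsection{Our contributions}

The main result of~\cite[Theorem~2]{FC} assumes $n\geq 2$, $\bw=0$ and $d^2>23.2\,\kappa$. It states that adaptively preconditioned GD converges linearly from any initial point satisfying
\begin{equation}\label{eq:oldbasin}
 \max_j\max\Big\{\frac{|a_{0,j}-a_j^\star|}{|a_j^\star|},\ \sqrt{-F_N''(0)}\,|\tau_{0,j}-\tau_j^\star|\Big\}\le 1-\sqrt{2/3}.
\end{equation}
We improve on it as follows.
\begin{itemize}
\item For every $r\le n$, every separation and all amplitudes, the loss satisfies a gradient domination inequality whenever the locations are within a constant multiple of $\min\{\Delta,1/M\}$ of the truth. The estimated amplitudes are unrestricted (Theorem~\ref{thm:landscape}).
\item With damping and clipping, diagonally preconditioned GD converges linearly from such a region and is stable under arbitrary noise. For $d>1$ the entrywise bound does not depend on $r$, $n$ or $\kappa$, and the basin does not shrink as $d\downarrow1$ (Theorem~\ref{thm:main}).
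\item The range of $r$, the order of the radius and the threshold $d>1$ cannot be improved. Moreover, the scheme of~\cite{FC} does need $d\gtrsim\sqrt\kappa$, so some change to it is unavoidable (Proposition~\ref{prop:sharp}).
\end{itemize}

\subsection{Related work}

Basins of attraction for spike estimation were studied by Traonmilin and Aujol~\cite{TA}. Apart from~\cite{FC}, three papers are closest to ours. Gabet, Kalra, Ferreira Da Costa and Lee~\cite{gabet} use the full Gauss--Newton preconditioner. Their separation condition does not involve $\kappa$, but their basin is a weighted Euclidean ball whose radius decays like $1/\kappa$. Kalra, Ferreira Da Costa and Lee~\cite{kalra} eliminate the amplitudes and prove strong convexity on a Euclidean ball. Their radius decays, and their required separation grows, quadratically in the dynamic range. Both papers allow general PSFs and several snapshots, which we do not. Han, Huang, Wang and Zhang~\cite{han} prove that a greedy method with gradient refinements succeeds for all $\kappa$ once $n\Delta$ exceeds a sufficiently large constant. Their method finds its own initial points. Its local analysis, for a squared Fej\'er kernel, requires $\max_j|a_j^\star||\tau_j-\tau_j^\star|\lesssim\min_j|a_j^\star|/n$, so the strongest source must already be known to within $O(1/(\kappa n))$. We weight location errors by the amplitudes as they do. None of these results reaches $d>1$ or gives a basin independent of the amplitudes.

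The threshold itself is known from the conditioning of the problem: see Ingham~\cite{ingham} and Moitra~\cite{moitra}, and Hockmann~\cite{hockmann} for the Fisher information. Those results do not describe the loss away from its minimizer.

Several ingredients of our proofs have precedents. The descent direction is a localized form of the Weierstrass correction in polynomial root finding~\cite{kerner}. Hardt, Ma and Recht~\cite{HMR} used the positive real part of a ratio of polynomials to exclude spurious stationary points in system identification, and that idea underlies Lemma~\ref{lem:key}. Damping a preconditioner by the residual, in the manner of Levenberg and Marquardt, was used for matrix factorization in~\cite{ZFZ}. The one-step analysis follows the proximal Polyak--\L{}ojasiewicz argument of~\cite{KNS}. Slowly varying weights are a standard tool for matrices with off-diagonal decay; see, e.g.,~\cite{jaffard}.

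\subsection{Notation and paper organization}

The letter $C$ denotes positive absolute constants that may change from line to line. We put $d_0=\min\{d,1\}$ and, when $d>1$, $\eps=\min\{d-1,1\}$. Note that $d>1$ implies $r\le n$. The nearest-point map onto an interval $I$ is $\operatorname{clip}_I$, and $0/0$ is read as $0$.

Section~\ref{sec:results} states the results. Section~\ref{sec:analysis} derives the two main theorems from two geometric estimates, which are proved in the appendices. Section~\ref{sec:examples} gives the examples that show optimality, and Section~\ref{sec:conclusion} concludes.

\section{How much separation does local convergence need?}\label{sec:results}

\subsection{The landscape}

We measure the error by the vector $\be(\btheta)$ with entries
\[
 e_j(\btheta)=\big(|a_j-a_j^\star|^2+M^2|a_j^\star|^2|\tau_j-\tau_j^\star|^2\big)^{1/2},
\]
and we define the radius
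\begin{equation}\label{eq:radius}
 R_\star=\frac{1}{10M}\quad\text{if } d\ge3,\qquad R_\star=\frac1{200}\min\Big\{\Delta,\frac1M\Big\}\quad\text{if } d<3 .
\end{equation}

\begin{theorem}[No spurious stationary points]\label{thm:landscape}
Let $r\le n$ and $\bw=0$. There is a constant $K$, depending only on $n$ and $\btau^\star$, such that for all $\ba^\star,\ba\in\bbC^r$ and all $\btau$ with $\norm{\btau-\btau^\star}_\infty\le2R_\star$,
\begin{equation}\label{eq:PL}
 \frac1K\norm{\be(\btheta)}_2^2\le\cL(\btheta)\le K\sum_{j=1}^r\bigg(|\nabla_{a_j}\cL(\btheta)|^2+\frac{|\nabla_{\tau_j}\cL(\btheta)|^2}{M^2|a_j|^2}\bigg).
\end{equation}
If $d>1$, then one can take $K\le C\eps^{-C}$. In all cases, if no $a_j^\star$ vanishes, then $\btheta^\star$ is the only stationary point in this region.
\end{theorem}

\subsection{Damped adaptive preconditioning}

Let $q_k=\bPhi^*(\bPhi\mu(\btheta_k)-\bx)$ be the back-projected residual at the $k$-th iterate. The gradient there has entries $\nabla_{a_j}\cL=q_k(\tau_{k,j})$ and $\nabla_{\tau_j}\cL=\Re(\overline{a_{k,j}}\,q_k'(\tau_{k,j}))$. Given a step size $\eta$ and a radius $R$, put $I_j=[\tau_{0,j}-R,\tau_{0,j}+R]$ and iterate
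\begin{equation}\label{eq:alg}
 a_{k+1,j}=a_{k,j}-\eta\,\nabla_{a_j}\cL(\btheta_k),\qquad
 \tau_{k+1,j}=\operatorname{clip}_{I_j}\bigg(\tau_{k,j}-\frac{\eta\,\nabla_{\tau_j}\cL(\btheta_k)}{-F_N''(0)\,(|a_{k,j}|^2+\lambda_{k,j}^2)}\bigg),
\end{equation}
where the damping measures the residual near the $j$-th spike:
\[
 \lambda_{k,j}^2=M\int_{|t-\tau_{0,j}|\le\frac1{2M}}\ \sum_{p=1}^3M^{-2p}\,|q_k^{(p)}(t)|^2\rd t .
\]
The integrand is a trigonometric polynomial of degree at most $2n$, so an iteration costs $O(N\log N+rN)$ operations. The adaptive scheme of~\cite{FC} is~\eqref{eq:alg} with $\eta=1$, no damping and no clipping.

\begin{theorem}[Linear convergence at any separation and dynamic range]\label{thm:main}
Let $r\le n$. There is a constant $K\ge 1$, depending only on $n$ and $\btau^\star$, with the following property. Let $\ba^\star,\ba_0\in\bbC^r$ and $\bw\in\bbC^N$ be arbitrary, and suppose that
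\[
 \norm{\btau_0-\btau^\star}_\infty\le R\le R_\star,\qquad 0<\eta\le d_0/50 .
\]
Then the iterates~\eqref{eq:alg} satisfy, for all $k\ge0$,
\begin{equation}\label{eq:main}
 \norm{\be(\btheta_k)}_\infty\le K\Big(1-\frac\eta K\Big)^k\norm{\be(\btheta_0)}_\infty+K\norm{\bPhi^*\bw}_\infty .
\end{equation}
If $d>1$, then one can take $K\le C\eps^{-C}$. If in addition $\bw=0$ and no $a_j^\star$ vanishes, then
\begin{equation}\label{eq:asymptotic}
 \limsup_{k\to\infty}\norm{\be(\btheta_k)}_\infty^{1/k}\le1-\eta\eps/C .
\end{equation}
\end{theorem}

The hypotheses of~\cite[Theorem~2]{FC} imply $d>4.8$ and $\norm{\btau_0-\btau^\star}_\infty<0.08/M$. Hence Theorem~\ref{thm:main}, with $R=1/(10M)$, covers every instance and every initial point covered there. For all $d>1$, the single choice $\eta=1/50$, $R=1/(200M)$, $\ba_0=0$ is allowed. Some $a_j^\star$ may be zero, so superfluous spikes are harmless provided they are counted in $r$ and $\Delta$.

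Dividing~\eqref{eq:main} by $|a_j^\star|$ bounds the relative error of the $j$-th source, as measured in~\eqref{eq:oldbasin}. In that metric, starting from $\ba_0=0$, the dynamic range costs only $O(K\eta^{-1}\log\kappa)$ additional iterations.

\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{(Number of spikes.)} If $r>n$, then for every $\btau^\star$ there are $\btau\neq\btau^\star$ arbitrarily close to it, and vectors $\ba,\ba^\star$ without zero entries, such that $\bPhi\mu(\btheta)=\bPhi\mu(\btheta^\star)$.
\item[(b)] \emph{(Radius.)} Let $r=2\le n$, $\ba^\star=(1,1)$ and $\bw=0$. There is a stationary point with $\norm{\btau-\btau^\star}_\infty=\Delta/2$. If $d\ge2$ is an integer, there is also one with $\norm{\btau-\btau^\star}_\infty=1/M$.
\item[(c)] \emph{(Threshold.)} Let $M/2\le r\le n$, $\tau_j^\star=j/r$ and $a_j^\star=1$, so that $\eps=M/r-1$. Any constant $K$ in~\eqref{eq:main} is at least $1/(4\pi\eps)$. For $\bw=0$, the unclipped iteration linearized at $\btheta^\star$ has an eigenvalue at least $1-12\eta\eps$.
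\item[(d)] \emph{(The unmodified scheme.)} Let $d\in\{\frac52,\frac72,\dots\}$, $M\ge4d$, $\btau^\star=(-\Delta,0,\Delta)$ and $\ba^\star=(1,\kappa,1)$. There is an initial point, with the left side of~\eqref{eq:oldbasin} at most $\pi^2d^2/\kappa$, from which the adaptive scheme of~\cite{FC} puts all three spikes at $0$ after two steps and never moves them again.
\end{enumerate}
\end{proposition}

Taking $r=n$ in (c) shows that no bound independent of $n$ holds on the class $\{d\ge1,\ r\le n\}$. Part (c) also shows that~\eqref{eq:asymptotic} has the right order in $\eps$. By (d), the conclusion of~\cite[Theorem~2]{FC} can fail once $\kappa\ge54d^2$.

\begin{remark}
The numbers in~\eqref{eq:radius} and the exponent in $K\le C\eps^{-C}$ are not claimed to be optimal. Unlike~\cite{FC}, we do not give a numerical value for the contraction factor.
\end{remark}

\section{Analysis}\label{sec:analysis}

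\subsection{Preliminaries}

\subsubsection{Rescaling}

In this section and the appendices, $r\le n$ and all locations are multiplied by $M$. They then lie on $\bbR/M\bbZ$, and the true ones are $d$-separated. We label them in increasing order and extend them by $\tau^\star_{j+r}=\tau^\star_j+M$, and likewise for $\btau$.

Frequencies $\xi$ range over $\bbZ/M$, and $\int\cdot\rd\xi$ stands for $M^{-1}\sum_\xi$. With $\hat f(\xi)=\int_0^Mf(t)e^{-2\pi i\xi t}\rd t$, Parseval's identity reads $\norm f_2^2=\int|\hat f|^2\rd\xi$. The kernel becomes
\[
 F(t)=F_N(t/M)=\sum_{p\in\bbZ}F_\infty(t+pM),\qquad F_\infty(t)=\frac{\sin^2\pi t}{\pi^2t^2},\qquad \hat F(\xi)=(1-|\xi|)_+ ,
\]
and $F_2:=-F''(0)=\frac{2\pi^2}3(1-M^{-2})$ lies in $[\pi^2/2,2\pi^2/3]$.

Put $h=2MR_\star$, so that $h=1/5$ if $d\ge3$ and $h=d_0/100$ otherwise. Call $\btau$, or $\btheta$, \emph{admissible} if $\norm{\btau-\btau^\star}_\infty\le h$. Admissible locations are $d'$-separated, where $d'=d-2h\ge0.98d_0$. Write
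\[
 \phi_j=\tau_j-\tau_j^\star,\qquad c_j=a_j-a_j^\star,\qquad b_j=a_j^\star\phi_j,\qquad \nu_j=a_j\delta_{\tau_j}-a_j^\star\delta_{\tau_j^\star},\qquad \nu=\sum_{j=1}^r\nu_j .
\]
Then $e_j^2=|c_j|^2+|b_j|^2$, $|a_j\phi_j|\le2e_j$, and
\begin{equation}\label{eq:nuhat}
 \hat\nu_j(\xi)=c_je^{-2\pi i\xi\tau_j}-2\pi i\xi\,b_j\int_0^1e^{-2\pi i\xi(\tau_j^\star+u\phi_j)}\rd u .
\end{equation}
In particular,
\begin{equation}\label{eq:Fnu}
 (F*\nu_j)(t)=c_jF(t-\tau_j)-b_j\int_0^1F'(t-\tau_j^\star-u\phi_j)\rd u .
\end{equation}
The \emph{noiseless} residual and loss are $q=F*\nu$ and $L=\frac12\norm{\bPhi\nu}_2^2=\frac12\int\hat F|\hat\nu|^2\rd\xi$. The derivative of $L$ in a direction $\bs=(\balpha,\bbeta)\in\bbC^r\times\bbR^r$ is
\[
 DL(\bs)=\Re\sum_j\big(\overline{\alpha_j}\,q(\tau_j)+\beta_j\overline{a_j}\,q'(\tau_j)\big).
\]

\subsubsection{Upper bounds}

Put $B=2.5/d_0$, and define the seminorms $[f]_j=\max_{0\le p\le3}\max_{|t-\tau_j^\star|\le1}|f^{(p)}(t)|$. The following routine bounds are proved in Appendix~\ref{app:sums}.

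\begin{lemma}\label{lem:upper}
Let $\btau,\btau'$ be admissible, let $\bm v\in\bbC^r$, and let $\sigma$ be any measure. Then
\begin{gather}
 \Big\|\bPhi\sum_jv_j\delta_{\tau_j}\Big\|_2^2\le B\norm{\bm v}_2^2,\qquad
 \Big\|\bPhi\sum_jv_j(\delta_{\tau_j'}-\delta_{\tau_j})\Big\|_2^2\le4\pi^2B\sum_j|v_j|^2|\tau_j'-\tau_j|^2,\label{eq:bessel}\\
 L\le C\int e^{-|\xi|}|\hat\nu|^2\rd\xi\le CB\norm\be_2^2,\label{eq:tail}\\
 \sum_j[F*\sigma]_j^2\le CB\norm{\bPhi\sigma}_2^2 .\label{eq:sampling}
\end{gather}
\end{lemma}

\subsubsection{Two geometric estimates}

Let $\Lambda$ be the least number in $[1,\infty]$ such that $\norm\be_2^2\le\Lambda L$ for all $\ba,\ba^\star\in\bbC^r$ and all admissible $\btau$.

\begin{theorem}[Quadratic growth]\label{thm:growth}
The constant $\Lambda$ is finite. If $d>1$, then $\Lambda\le C\eps^{-3}$.
\end{theorem}

From now on, $K,K_1,K_2,\dots$ denote quantities of the form $C(B\Lambda)^C$, taken to be at least $1$. They depend only on $n$ and $\btau^\star$, and they are at most $C\eps^{-C}$ when $d>1$.

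\begin{theorem}[Descent direction]\label{thm:descent}
For every $\ba^\star$ and every admissible $\btheta$, there is a direction $\bs^\circ=(\balpha^\circ,\bbeta^\circ)$ with $\beta_j^\circ=-k_j\phi_j$ and $0\le k_j\le K$ such that
\[
 DL(\bs^\circ)\le-L,\qquad \sum_j\big(|\alpha_j^\circ|^2+|a_j\beta_j^\circ|^2\big)\le KL .
\]
\end{theorem}

Both are proved in Appendix~\ref{app:geometry}. The idea behind Theorem~\ref{thm:descent} is as follows. If the amplitudes are optimal for $\btau$, then $q$ vanishes at every $\tau_j$. Multiply $q$ by a meromorphic function $m$ with poles at the $\tau_j$ and zeros at the $\tau_j^\star$. The true amplitudes drop out of $\Re\int mq\rd\bar\nu$, which becomes the derivative of $L$ along the residues of $m$. For $m=1$ this integral would equal $2L$. It stays positive because $m$ has a small argument and a slowly varying modulus away from the real axis. These properties of $m$ involve neither the amplitudes nor the conditioning of the problem, which is why the radius does not involve them either.

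\subsection{Proof of Theorem~\ref{thm:landscape}}

The left inequality in~\eqref{eq:PL} is Theorem~\ref{thm:growth}. Let $\Sigma$ denote the sum on the right of~\eqref{eq:PL}. Theorem~\ref{thm:descent} and the Cauchy--Schwarz inequality give $L\le|DL(\bs^\circ)|\le\sqrt{\Sigma KL}$, so $L\le K\Sigma$. At a stationary point $\Sigma=0$, and therefore $\be=0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

We first analyze one step in which each spike sees its own perturbed residual. This will account both for the noise and for the passage to entrywise errors.

Let $J_j\supset I_j$ be the interval of length one centered at $\tau_{0,j}$, and put $\lambda_j(f)^2=\int_{J_j}(|f'|^2+|f''|^2+|f'''|^2)$. On any interval $J$ of length at least one,
\begin{equation}\label{eq:sobolev}
 \max_J|f|^2\le2\int_J(|f|^2+|f'|^2).
\end{equation}
Hence $|f'|$ and $|f''|$ are at most $\sqrt2\lambda_j(f)$ on $I_j$. Also $\lambda_j(f)\le\sqrt3\,[f]_j$. Given smooth functions $f_1,\dots,f_r$, consider the step
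\begin{equation}\label{eq:step}
 a_j^+=a_j-\eta f_j(\tau_j),\qquad
 \tau_j^+=\operatorname{clip}_{I_j}\bigg(\tau_j-\frac{\eta\,\Re(\overline{a_j}f_j'(\tau_j))}{F_2(|a_j|^2+\lambda_j(f_j)^2)}\bigg).
\end{equation}
The iteration~\eqref{eq:alg} is the case $f_j=q-\bPhi^*\bw$ for all $j$. Every point of $\prod_jI_j$ is admissible, and $\tau_j^\star\in I_j$.

\begin{lemma}[Perturbed step]\label{lem:step}
Let $\tau_j\in I_j$ for all $j$, and put $\zeta^2=\sum_j[f_j-q]_j^2$. For all $\ba$ and $\ba^\star$, the noiseless loss after the step~\eqref{eq:step} satisfies
\[
 L^+\le(1-\eta/K_1)L+7\eta\zeta^2 .
\]
\end{lemma}

\begin{proof}
Write $\lambda_j=\lambda_j(f_j)$, and for $\bs=(\balpha,\bbeta)$ put
\[
 \norm\bs^2=\sum_j\big(|\alpha_j|^2+F_2(|a_j|^2+\lambda_j^2)\beta_j^2\big),\qquad
 \Gamma(\bs)=\Re\sum_j\big(\overline{\alpha_j}f_j(\tau_j)+\beta_j\overline{a_j}f_j'(\tau_j)\big).
\]
The step $\bs=\btheta^+-\btheta$ minimizes $\Gamma(\bs)+\norm\bs^2/(2\eta)$ subject to $\tau_j+\beta_j\in I_j$ for all $j$. Let $\sigma_j=\alpha_j\delta_{\tau_j^+}+a_j(\delta_{\tau_j^+}-\delta_{\tau_j})$ be the change in the $j$-th spike. Expanding the square gives
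\[
 L^+=L+\Re\sum_j\int f_j\rd\bar\sigma_j+\Re\sum_j\int(q-f_j)\rd\bar\sigma_j+\frac12\Big\|\bPhi\sum_j\sigma_j\Big\|_2^2 .
\]
By Taylor's formula and $F_2\ge\pi^2/2$, the first sum is at most
\[
 \Gamma(\bs)+\sum_j\sqrt2\lambda_j\big(|\alpha_j\beta_j|+\tfrac12|a_j|\beta_j^2\big)\le\Gamma(\bs)+\tfrac12\norm\bs^2 .
\]
The second sum is at most $2\zeta\norm\bs\le\norm\bs^2/(4\eta)+4\eta\zeta^2$. By~\eqref{eq:bessel}, the last term is at most $\frac B2(1+4\pi^2/F_2)\norm\bs^2\le\frac92B\norm\bs^2$. Since $\frac12+\frac92B\le5B\le1/(4\eta)$,
\begin{equation}\label{eq:majorant}
 L^+\le L+\Gamma(\bs)+\frac{\norm\bs^2}{2\eta}+4\eta\zeta^2 .
\end{equation}

Now take $\bs^\circ$ from Theorem~\ref{thm:descent}. By~\eqref{eq:sampling}, $\sum_j\lambda_j^2\le C(BL+\zeta^2)$. Hence, for a suitable $K_2$, we have $\norm{\bs^\circ}^2\le K_2(L+\zeta^2)$ and $k_j\le K_2$. Let $t=\eta/(2K_2)$. Then $\tau_j+t\beta_j^\circ$ lies between $\tau_j$ and $\tau_j^\star$, so it lies in $I_j$. We may therefore replace $\bs$ by $t\bs^\circ$ in~\eqref{eq:majorant}. Using $\Gamma(\bs^\circ)\le-L+2\zeta\norm{\bs^\circ}$, we obtain
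\[
 L^+\le L-tL+\frac{t^2\norm{\bs^\circ}^2}{\eta}+6\eta\zeta^2\le\Big(1-\frac{\eta}{4K_2}\Big)L+7\eta\zeta^2 .\qedhere
\]
\end{proof}

\paragraph{Step 1: arbitrary separation.}
Put $W=\norm{\bPhi^*\bw}_\infty$. Bernstein's inequality gives $[\bPhi^*\bw]_j\le CW$, so Lemma~\ref{lem:step} applies with $\zeta^2\le CrW^2$. Iterating it gives $L(\btheta_k)\le(1-\eta/K_1)^kL(\btheta_0)+CK_1rW^2$. Together with Theorem~\ref{thm:growth} and~\eqref{eq:tail}, this proves~\eqref{eq:main} with a constant depending only on $n$ and $\btau^\star$.

\paragraph{Step 2: removing the dependence on $r$ when $d>1$.}
Lemma~\ref{lem:step} holds for all amplitudes, so we may apply it to a problem in which distant spikes have been attenuated. Let $|j-l|$ denote the cyclic distance between indices modulo $r$. Fix an index $j_0$ and a length $\ell\ge1$, and put
\[
 \chi_j=(1+|j-j_0|/\ell)^{-3/4}.
\]
Then $\sum_j\chi_j^2\le5\ell$. Also $(\chi_j/\chi_l)^{\pm1}\le(1+|j-l|/\ell)^{3/4}$, so $|\chi_j-\chi_l|\le\chi_l(|j-l|/\ell)^{3/4}$.

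Multiply both $a_j^\star$ and $a_{k,j}$ by $\chi_j$. The new problem has errors $\chi_je_j$ and noiseless residual $q^\chi=\sum_l\chi_lF*\nu_l$. Denote its noiseless loss at step $k$ by $L_k^\chi$. The location update in~\eqref{eq:step} is unchanged when $a_j$ and $f_j$ are multiplied by the same positive number. So the rescaled iterates follow~\eqref{eq:step} with $f_j=\chi_j(q-\bPhi^*\bw)$, and
\[
 f_j-q^\chi=\sum_l(\chi_j-\chi_l)\,F*\nu_l-\chi_j\bPhi^*\bw .
\]
The derivatives of $F_\infty$ of order at most four are bounded by $C(1+|t|)^{-2}$. The same then holds for $F$ on $|t|\le M/2$. Since $d>1$, formula~\eqref{eq:Fnu} gives $[F*\nu_l]_j\le Ce_l(1+|j-l|)^{-2}$, and thus
\[
 [f_j-q^\chi]_j\le C\ell^{-3/4}\sum_l\frac{\chi_le_l}{(1+|j-l|)^{5/4}}+C\chi_jW .
\]
By Young's inequality and the definition of $\Lambda$, we get $\zeta^2\le C\ell^{-3/2}\Lambda L_k^\chi+C\ell W^2$. Choose $\ell=CK_1\Lambda$ with $C$ large. Lemma~\ref{lem:step} then gives
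\[
 L_{k+1}^\chi\le\Big(1-\frac\eta{2K_1}\Big)L_k^\chi+C\eta\ell W^2 .
\]
We have $\chi_{j_0}=1$, and $L_0^\chi\le C\ell\norm{\be(\btheta_0)}_\infty^2$ by~\eqref{eq:tail}. Therefore
\[
 e_{j_0}(\btheta_k)^2\le\Lambda L_k^\chi\le C\Lambda\ell\Big(1-\frac\eta{2K_1}\Big)^k\norm{\be(\btheta_0)}_\infty^2+C\Lambda\ell K_1W^2 .
\]
As $j_0$ is arbitrary, \eqref{eq:main} holds with $K\le C\eps^{-C}$.

\paragraph{Step 3: the asymptotic rate.}
Use the norm $\norm\bs_\star^2=\sum_j(|\alpha_j|^2+F_2|a_j^\star\beta_j|^2)$. The Hessian of $L$ at $\btheta^\star$ is the quadratic form
\[
 \bs\mapsto\int\hat F(\xi)\Big|\sum_j(\alpha_j-2\pi i\xi a_j^\star\beta_j)e^{-2\pi i\xi\tau_j^\star}\Big|^2\rd\xi .
\]
By~\eqref{eq:bessel} it is at most $9B\norm\bs_\star^2\le\norm\bs_\star^2/\eta$. It is at least $\eps\norm\bs_\star^2/C$, by Lemma~\ref{lem:ingham} with $\ell=1+\eps$ and $\xi_0=1$, because $(1-\xi^2)_+\le2\hat F(\xi)$.

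We know that $\btheta_k\to\btheta^\star$, so $\lambda_{k,j}\to0$ and the preconditioner tends to $\eta$ times the inverse of the matrix of $\norm\cdot_\star^2$. The unclipped step thus multiplies $\norm{\btheta_k-\btheta^\star}_\star$ by at most $1-\eta\eps/C+o(1)$. Clipping does not increase any $|\tau_j-\tau_j^\star|$. This proves~\eqref{eq:asymptotic}. \qed

\section{Extremal examples}\label{sec:examples}

This section proves Proposition~\ref{prop:sharp}. Parts (a)--(c) use the original units.

\paragraph{(a) Number of spikes.}
Take any $\btau$ such that the $2r$ points $\tau_j,\tau_j^\star$ are distinct. Any $N$ of the corresponding vectors $\bPhi\delta_t\in\bbC^N$ are independent, by the Vandermonde determinant. Since $2r\ge N+1$, each of these vectors occurs in some linear relation among them. A generic relation therefore has no zero coefficient, and it provides $\ba$ and $\ba^\star$.

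\paragraph{(b) Radius.}
Translate so that $\btau^\star=(-\Delta/2,\Delta/2)$, and take $\btau=(0,0)$ and $a_1=a_2=F_N(\Delta/2)$. The residual is even and vanishes at $0$, so the gradient is zero. If $d\ge2$ is an integer, take instead $a_1=0$ and $\tau_1=\tau_1^\star+1/M$, with the second spike exact. The residual $-F_N(\cdot-\tau_1^\star)$ then has double zeros at $\tau_1$ and $\tau_2$.

\paragraph{(c) Threshold.}
The noiseless measurements vanish except at $k\in\{0,\pm r\}$, and $g_r^2=\eps r/M^2$. Let $\btheta^s$ be the ground truth translated by $s$, with $0<s\le R$, and take $\bw=\bPhi\mu(\btheta^s)-\bPhi\mu(\btheta^\star)$. Then
\[
 \norm{\bPhi^*\bw}_\infty\le2g_r^2\,r\,|e^{2\pi irs}-1|\le4\pi\eps Ms .
\]
The point $\btheta^s$ fits the data exactly, so it is fixed by~\eqref{eq:alg}, and its error is $Ms$. Letting $k\to\infty$ in~\eqref{eq:main} gives $K\ge1/(4\pi\eps)$. Since the data could equally come from $\btheta^s$ without noise, a loss of this order affects every estimator.

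For $\bw=0$, the second derivative of $\cL(\btheta^s)$ at $s=0$ is $2g_r^2(2\pi r^2)^2$. Dividing by $-rF_N''(0)=\frac23\pi^2r(M^2-1)$ gives the Rayleigh quotient $12\eps r^4/(M^2(M^2-1))\le12\eps$ for the preconditioned Hessian. This proves the eigenvalue bound.

\paragraph{(d) The unmodified scheme.}
We use the rescaled units. Start from the exact locations $(-d,0,d)$ and the amplitudes $(1,\kappa+s,1)$, where $0<s<1/F(d)$. Since $d$ is a half-integer, $1/F(d)=M^2\sin^2(\pi d/M)\le\pi^2d^2$, so the initial error is as claimed. The iterates remain symmetric about $0$.

The first residual is $sF$. After one step the central spike is exact, while the right spike has amplitude $1-sF(d)$ and location $t_s=d-sF'(d)/F_2$. After two steps its location is
\begin{equation}\label{eq:thrown}
 t_s-\frac{q_1'(t_s)}{F_2\,(1-sF(d))}.
\end{equation}
Let $s\uparrow1/F(d)$. Then $t_s\to d+x$, where $x=\frac{2\pi}{MF_2}\cot\frac{\pi d}M\in(0,\frac15)$, and $q_1'(t_s)\to-F'(x)-F'(2d+x)$. By~\eqref{eq:near} below, $-F'(x)\ge3.63x$. Since $F'(2d)=0$, the bounds~\eqref{eq:far} give $|F'(2d+x)|\le2.6\cdot0.49\,x$. The limit of $q_1'(t_s)$ is therefore positive.

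It follows that~\eqref{eq:thrown} is continuous in $s$ and tends to $-\infty$, so it belongs to $M\bbZ$ for some $s$. For this $s$, all three spikes are at $0$ after two steps. From then on the residual is even, so the location gradients vanish for as long as the iteration is defined. \qed

\section{Conclusion}\label{sec:conclusion}

For the Fej\'er model, the size of the basin of attraction is governed by $\min\{\Delta,1/(n+1)\}$ alone. The dynamic range plays no role once the preconditioned step is damped and clipped. The rate and the stability are uniform in the problem size precisely when $(n+1)\Delta$ stays above $1$ by a fixed margin. Some questions remain open.
\begin{itemize}
\item \emph{Initialization.} The results are local, and by Proposition~\ref{prop:sharp}(b) the landscape is not globally benign. Can a greedy rule reach the basin for all $d>1$?
\item \emph{Constants.} We do not know the best constant in the radius, nor the best power of $\eps$ in~\eqref{eq:main}.
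\item \emph{Other PSFs.} Identity~\eqref{eq:identity} is specific to the triangular spectrum. Other spectra would need a substitute for it.
\end{itemize}

\appendix

\section{Summation bounds}\label{app:sums}

We use Gallagher's inequality~\cite{gallagher}: if the points $t_j\in\bbR$ are $d'$-separated and $f$ is absolutely continuous, then
\begin{equation}\label{eq:gallagher}
 \sum_j|f(t_j)|\le\frac1{d'}\int_\bbR|f|+\frac12\int_\bbR|f'| .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Apply~\eqref{eq:gallagher} to the majorant $\min\{1,(\pi t)^{-2}\}$ of $F_\infty$. It shows that the nonnegative Gram matrix $(F(\tau_j-\tau_l))_{j,l}$ has row sums at most $4/(\pi d')+1\le B$. This is the first bound in~\eqref{eq:bessel}. The second follows by integrating along the segment from $\btau$ to $\btau'$, as in~\eqref{eq:nuhat}, because $|2\pi\xi|\le2\pi$ on the support of $\hat F$.

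Modulating the coefficients in the first bound gives $\int\hat F(\xi-p)|\sum_jv_je^{-2\pi i\xi\tau_j}|^2\rd\xi\le B\norm{\bm v}_2^2$ for every $p\in\bbZ$. Since $\sum_p\hat F(\xi-p)=1$, it follows that
\[
 \int(1+\xi^2)e^{-|\xi|}\Big|\sum_jv_je^{-2\pi i\xi\tau_j}\Big|^2\rd\xi\le CB\norm{\bm v}_2^2 .
\]
With~\eqref{eq:nuhat} and Minkowski's inequality, this proves~\eqref{eq:tail}.

Finally, the intervals $|t-\tau_j^\star|\le1$ overlap at most $1+2/d$ times, and $\norm{(F*\sigma)^{(p)}}_2\le(2\pi)^p\norm{\bPhi\sigma}_2$. So~\eqref{eq:sampling} follows from~\eqref{eq:sobolev}.
\end{proof}

The next lemma is a confluent form of Ingham's inequality~\cite{ingham}; compare~\cite{hockmann}. We include the short proof.

\begin{lemma}\label{lem:ingham}
Let $t_1,\dots,t_r\in\bbR/M\bbZ$ be $\ell$-separated, where $0<\ell\le2$, and let $\xi_0>0$. For all $\bm u,\bm v\in\bbC^r$,
\[
 \int(\xi_0^2-\xi^2)_+\Big|\sum_j(u_j-2\pi i\xi v_j)e^{-2\pi i\xi t_j}\Big|^2\rd\xi
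 \ge\frac3{2\ell}\Big(\xi_0^2-\frac1{3\ell^2}\Big)\norm{\bm u}_2^2+\frac{2\pi^2}{\ell^3}\Big(\xi_0^2-\frac1{\ell^2}\Big)\norm{\bm v}_2^2 .
\]
\end{lemma}

\begin{proof}
Let $H(t)=\cos^2(\pi t/\ell)$ for $|t|\le\ell/2$, and $H=0$ elsewhere. Put $f=\sum_j(u_jH-v_jH')(\cdot-t_j)$, a Lipschitz function on the torus. Since $|\hat H|\le\ell/2$, the left side is at least
\[
 \frac4{\ell^2}\int(\xi_0^2-\xi^2)|\hat f|^2\rd\xi=\frac4{\ell^2}\Big(\xi_0^2\norm f_2^2-\frac{\norm{f'}_2^2}{4\pi^2}\Big).
\]
The summands of $f$ have supports with disjoint interiors, and $\int HH'=\int H'H''=0$. It remains to insert $\norm H_2^2=3\ell/8$, $\norm{H'}_2^2=\pi^2/(2\ell)$ and $\norm{H''}_2^2=2\pi^4/\ell^3$.
\end{proof}

\section{Proof of the geometric estimates}\label{app:geometry}

\subsection{The case $d\ge3$}

Here $h=1/5$ and $d'\ge2.6$, and the direction $\btheta^\star-\btheta$ suffices. The Fourier expansion of $F$ gives $|F''|\le F_2$ and $-F''(t)\ge F_2(1-2\pi^2t^2)$. So for $|\phi|\le1/5$,
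\begin{equation}\label{eq:near}
 \Big|\int_0^1F'(u\phi)\rd u\Big|\le\frac{F_2}{10},\qquad 3.63\le-\int_0^1F''(u\phi)\rd u\le F_2 .
\end{equation}
Direct differentiation gives $t^2|F_\infty'|\le\frac1\pi+\frac2{\pi^2|t|}$ and $t^2|F_\infty''|\le2+\frac4{\pi|t|}+\frac6{\pi^2t^2}$. Hence, for $|t|\ge2.6$,
\begin{equation}\label{eq:far}
 |F_\infty|\le\frac{0.11}{t^2},\quad|F_\infty'|\le\frac{0.4}{t^2},\quad|F_\infty''|\le\frac{2.6}{t^2};\qquad\text{moreover}\quad\sum_{p\ne0}\frac1{(2.6p)^2}\le0.49 .
\end{equation}
Insert $q=\sum_lF*\nu_l$ and~\eqref{eq:Fnu} into
\[
 DL(\btheta-\btheta^\star)=\Re\sum_j\big(\overline{c_j}\,q(\tau_j)+\overline{(b_j+\phi_jc_j)}\,q'(\tau_j)\big),
\]
and write $X=\norm\bc_2$, $Z=\norm\bb_2$. By~\eqref{eq:near}, the terms with $l=j$ sum to at least $X^2-1.98XZ+3.63Z^2$. By~\eqref{eq:far} and Schur's test, the other terms have total modulus at most
\[
 0.49\big(X(0.11X+0.4Z)+(Z+0.2X)(0.4X+2.6Z)\big).
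\]
Therefore
\[
 DL(\btheta-\btheta^\star)\ge0.9X^2-2.63XZ+2.35Z^2\ge\norm\be_2^2/C .
\]
By~\eqref{eq:sampling}, the left side is at most $C\norm\be_2\sqrt L$, so $\Lambda\le C$. Since also $L\le C\norm\be_2^2$, the direction $\bs^\circ=C(\btheta^\star-\btheta)$ has the required properties. This proves Theorems~\ref{thm:growth} and~\ref{thm:descent} for $d\ge3$.

\subsection{A multiplier that moves zeros}

In the rest of this appendix $d<3$ and $\btau$ is admissible, so that $h\le1/100$ and $h/d'\le1/98$. For a parameter $S\ge10$, put
\[
 y_0=\frac1{4\pi},\qquad Y=\frac S{4\pi},\qquad\gamma=\frac\pi{2Y},\qquad T(z)=\tanh\frac{\gamma z}2,\qquad
 m(z)=\prod_{j\in\bbZ}\frac{T(z-\tau_j^\star)}{T(z-\tau_j)} .
\]
The factors tend to $1$ exponentially fast as $|j|\to\infty$. Thus $m$ is $M$-periodic and meromorphic on $|\Im z|<2Y$. Its zeros and poles there are simple, and they are the points $\tau_j^\star$ and $\tau_j$ with $\phi_j\ne0$.

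\begin{lemma}\label{lem:multiplier}
The following hold with $\omega=C(S/d_0)^{1/49}$.
\begin{enumerate}
\item[(i)] $|m|=1$ on the lines $\Im z=\pm Y$, and $\omega^{-1}\le|m|\le\omega$ on the lines $\Im z=\pm y_0$.
\item[(ii)] The residue of $m$ at $\tau_j$ is $\omega_j\phi_j$, and that of $1/m$ at $\tau_j^\star$ is $-\omega_j^\star\phi_j$, with $\omega_j,\omega_j^\star\in[\omega^{-1},\omega]$.
\item[(iii)] On each line $\Im z=y$ with $y_0\le|y|\le Y$, we have $m=e^\psi$ with $\psi$ periodic and
\[
 \big|\psi(x+iy)-\overline{\psi(x-t+iy)}\big|\le\Omega(t):=0.48+\tfrac1{24}\log(1+26|t|)\qquad(x,t\in\bbR).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q(z)=T'(z)/T(z)=\gamma/\sinh(\gamma z)$. Off the real axis, $m=e^\psi$ with
\begin{equation}\label{eq:psi}
 \psi(z)=\int_0^1\sum_{j\in\bbZ}\phi_j\,Q(z-\tau_j^\star-u\phi_j)\rd u .
\end{equation}
For each $u$ the points $\tau_j^\star+u\phi_j$ are $d'$-separated, so~\eqref{eq:gallagher} applies to the sum. By conjugation symmetry we may take $y_0\le y\le Y$. Write $Q(x+iy)=U(x)-iV(x)$, where
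\[
 U(x)=\frac{\gamma\sinh\gamma x\,\cos\gamma y}{\sinh^2\gamma x+\sin^2\gamma y},\qquad
 V(x)=\frac{\gamma\cosh\gamma x\,\sin\gamma y}{\sinh^2\gamma x+\sin^2\gamma y}.
\]
Put $\rho=\sin(\gamma y)/\gamma$. Since $\gamma y_0=\pi/(2S)\le\pi/20$ and $\gamma y\le\pi/2$, we have $\rho\ge0.99y_0>1/13$. Direct calculation, using $|\cosh\gamma z|\le\cosh\gamma x$ for the second bound, gives
\begin{equation}\label{eq:Qbounds}
 \int_\bbR V=\pi,\qquad|Q'(x+iy)|\le\frac{V(x)}\rho,\qquad\int_\bbR|U|=2\log\cot\frac{\gamma y}2,\qquad|U(x)|\le\frac1{\sqrt{x^2+\rho^2}} .
\end{equation}

(i) The first claim holds because $|\tanh(x+i\pi/4)|=1$. At $y=y_0$, the bounds~\eqref{eq:gallagher} and~\eqref{eq:Qbounds} give
\[
 |\Re\psi|\le\frac{2h}{d'}\log\cot\frac\pi{4S}+\frac{\pi h}{2\rho}\le\frac{\log S}{49}+C .
\]

(ii) If $\phi_j=0$, take $\omega_j=1$. Otherwise
\[
 \omega_j=\frac{T(\phi_j)}{T'(0)\phi_j}\prod_{l\ne j}\frac{T(\tau_j-\tau_l^\star)}{T(\tau_j-\tau_l)} .
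\]
The first factor lies in $[\frac12,1]$, and the others are positive. For $p\neq0$, the segment from $\tau_{j+p}^\star$ to $\tau_{j+p}$ is at distance at least $|p|d'$ from $\tau_j$. So the logarithm of the product has modulus at most
\[
 2h\sum_{p\ge1}Q(pd')\le\frac{2h}{d'}\Big(1+\log\coth\frac{\gamma d'}2\Big)\le\frac{\log(S/d_0)}{49}+C .
\]
The same argument, with $\btau$ and $\btau^\star$ exchanged, applies to $1/m$.

(iii) Let $t>0$; the other sign is symmetric. The function $U_+=U\bm1_{x>0}$ is nonnegative and unimodal, so $U_+(x)-U_+(x-t)$ changes sign at most once. Its $L^1$ norm is therefore twice the integral of $U_+$ over some interval of length $t$. By~\eqref{eq:Qbounds}, this is at most
\[
 2\int_0^t\frac{\rd x}{\sqrt{x^2+\rho^2}}\le2\log(1+26t).
\]
As $U$ is odd, the function $f(x)=Q(x+iy)-\overline{Q(x-t+iy)}$ satisfies $\int|f|\le2\pi+4\log(1+26t)$. Also $\int|f'|\le2\pi/\rho\le26\pi$. By~\eqref{eq:psi} and~\eqref{eq:gallagher}, the quantity in (iii) is at most
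\[
 \frac{2\pi+4\log(1+26t)}{98}+\frac{13\pi}{100}\le\Omega(t).\qedhere
\]
\end{proof}

We will use two forms of Parseval's identity. If $f$ and $G$ are $M$-periodic and holomorphic near the strip $|\Im z|\le Y$, then for $0\le y\le Y$,
\begin{equation}\label{eq:lines}
 \int G\rd\bar\nu=\int\hat G\,\overline{\hat\nu}\rd\xi,\qquad
 \sum_\pm\int_0^MG(x\pm iy)\overline{f(x\pm iy)}\rd x=\int2\cosh(4\pi y\xi)\,\hat G\,\overline{\hat f}\rd\xi .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:growth}}

\paragraph{Finiteness.}
Regard $(\bc,\bb)\in\bbC^{2r}$ as free variables in~\eqref{eq:nuhat}. The linear map $(\bc,\bb)\mapsto\bPhi\nu$ depends continuously on $\btau$. It is injective, because trigonometric polynomials of degree $n$ solve every Hermite interpolation problem at the $2r\le2n$ nodes $\tau_j,\tau_j^\star$, a node being double when $\phi_j=0$. The admissible $\btau$ form a compact set, so $\Lambda<\infty$.

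\paragraph{The bound for $d>1$.}
The points $\tau_j$ need not be $1$-separated. We therefore interpolate at $\btau^\star$ and then move the zeros of the interpolant to $\btau$.

Put $\ell=1+\eps$, $\xi_0=(1+1/\ell)/2$ and $\xi_1=(1+\xi_0)/2$. Then $\xi_0-1/\ell\ge\eps/4$ and $\xi_1-\xi_0=1-\xi_1\ge\eps/8$. Consider the map $f\mapsto(f(\tau_j^\star),f'(\tau_j^\star))_j$ on trigonometric polynomials with spectrum in $[-\xi_0,\xi_0]$. By Lemma~\ref{lem:ingham}, its adjoint is bounded below by $\sqrt\eps/C$. Hence there is such a polynomial with
\[
 f(\tau_j^\star)=0,\qquad f'(\tau_j^\star)=b_j,\qquad\norm f_2\le C\eps^{-1/2}\norm\bb_2 .
\]
The function $G=f/m$ is holomorphic near the strip. It satisfies $G(\tau_j)=0$ and $G(\tau_j^\star)=-\omega_j^\star\phi_jb_j$, so
\[
 \int G\rd\bar\nu=\sum_j\omega_j^\star|b_j|^2\ge\omega^{-1}\norm\bb_2^2 .
\]
Lemma~\ref{lem:multiplier}(i) and~\eqref{eq:lines}, at the heights $y_0$ and $Y$, give
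\[
 \norm G_2\le C\omega\norm f_2,\qquad\int e^{S|\xi|}|\hat G|^2\rd\xi\le2e^{S\xi_0}\norm f_2^2 .
\]
On the other hand, by the definition of $L$ and by~\eqref{eq:tail},
\[
 \int_{|\xi|\le\xi_1}|\hat\nu|^2\rd\xi\le\frac{16L}\eps,\qquad\int_{|\xi|>\xi_1}e^{-S|\xi|}|\hat\nu|^2\rd\xi\le Ce^{-S\xi_1}\norm\be_2^2 .
\]
Split $\int\hat G\,\overline{\hat\nu}\rd\xi$ at $|\xi|=\xi_1$ and apply Cauchy--Schwarz to each part. This yields
\[
 \norm\bb_2\le C\omega^2\eps^{-1}\sqrt L+C\omega\eps^{-1/2}e^{-S\eps/16}\norm\be_2 .
\]
Next, apply Lemma~\ref{lem:ingham} at the points $\tau_j$, with $\ell=0.98$, $\xi_0=1$ and $\bm v=0$. Together with~\eqref{eq:bessel}, it gives
\[
 \norm\bc_2\le C\Big\|\bPhi\sum_jc_j\delta_{\tau_j}\Big\|_2\le C\big(\sqrt L+\norm\bb_2\big).
\]
So $\norm\be_2$ obeys the same bound as $\norm\bb_2$, with a larger $C$. Take $S=A\eps^{-2}$ with $A$ a large absolute constant. The coefficient of $\norm\be_2$ on the right is then at most $C(A/\eps)e^{-A/(16\eps)}\le\frac12$. Hence $\Lambda\le C\omega^4\eps^{-2}\le C\eps^{-2-8/49}\le C\eps^{-3}$. \qed

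\subsection{Proof of Theorem~\ref{thm:descent}}

Now take $S=(AB\Lambda)^4$, where $A$ is a large absolute constant, so that $\omega\le K$. Put $\bm v=(\omega_j\phi_j)_{j=1}^r$. This vector does not depend on the amplitudes.

\begin{lemma}\label{lem:key}
If $q(\tau_j)=0$ for all $j$, then $DL(0,\bm v)\ge L/K$.
\end{lemma}

\begin{proof}
The function $G=mq$ is holomorphic near the strip, with $G(\tau_j^\star)=0$ and $G(\tau_j)=v_jq'(\tau_j)$. Therefore
\[
 DL(0,\bm v)=\Re\int G\rd\bar\nu=\Re\int\hat G\,\overline{\hat\nu}\rd\xi .
\]
We want to express this through $\hat q=\hat F\hat\nu$. Define $\vartheta$ by
\begin{equation}\label{eq:identity}
 1=\hat F(\xi)\Big(1-\frac{\hat F(\xi)}2\Big)\int_0^S2e^{-u}\cosh(u\xi)\rd u+\vartheta(\xi).
\end{equation}
For $|\xi|\ge1$ we have $\vartheta=1$. For $|\xi|\le1$ we have $\hat F(1-\hat F/2)=(1-\xi^2)/2$, and integration gives
\[
 0\le\vartheta(\xi)=\frac{1+|\xi|}2e^{-S(1-|\xi|)}+\frac{1-|\xi|}2e^{-S(1+|\xi|)}\le e^{-S(1-|\xi|)} .
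\]
Consequently,
\begin{equation}\label{eq:split}
 DL(0,\bm v)=\int_0^Se^{-u}\Theta(u)\rd u+\Re\int\vartheta\,\hat G\,\overline{\hat\nu}\rd\xi,\qquad
 \Theta(u)=\Re\int2\cosh(u\xi)\Big(1-\frac{\hat F}2\Big)\hat G\,\overline{\hat q}\rd\xi .
\end{equation}

\paragraph{Step 1: the remainder.}
Since $|G|=|q|$ on the lines $\Im z=\pm Y$, identity~\eqref{eq:lines} gives
\[
 \int e^{S(|\xi|-1)}|\hat G|^2\rd\xi\le2e^{-S}\int\cosh(S\xi)|\hat q|^2\rd\xi\le2\int\hat F^2e^{-S\hat F}|\hat\nu|^2\rd\xi\le\frac{2L}S .
\]
Also $\vartheta^2e^{S(1-|\xi|)}\le e^{-S|1-|\xi||}\le e^{1-|\xi|}$. By Cauchy--Schwarz, \eqref{eq:tail} and the definition of $\Lambda$,
\begin{equation}\label{eq:edge}
 \Big|\int\vartheta\,\hat G\,\overline{\hat\nu}\rd\xi\Big|\le C\sqrt{B\Lambda/S}\;L .
\end{equation}

\paragraph{Step 2: writing $\Theta(u)$ on lines away from the poles.}
For $1\le u\le S$, put $y=u/(4\pi)$, and let $\mathsf k=\delta_0-\frac12F_\infty(t)\rd t$, a signed measure on $\bbR$.

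For $0\le u<1$, put $y=y_0$ and $\mathsf k=(\delta_0-\frac12F_\infty(t)\rd t)*P_u$, where
\[
 P_u(t)=\frac{2\pi\cos(\pi u/2)\cosh(\pi^2t)}{\cosh(2\pi^2t)+\cos\pi u}>0 .
\]
The Fourier transform of $P_u$ on $\bbR$ is $\cosh(u\xi)/\cosh\xi$~\cite[\S3.981]{GR}. So $P_u$ is an even probability density with variance $(1-u^2)/(4\pi^2)$.

In both cases $\mathsf k$ is real and even. With $q_\pm(x)=q(x\pm iy)$, identity~\eqref{eq:lines} gives
\begin{equation}\label{eq:Theta}
 \Theta(u)=\sum_\pm\Re\int_0^M\!\!\int_\bbR m(x\pm iy)\,q_\pm(x)\,\overline{q_\pm(x-t)}\rd\mathsf k(t)\rd x .
\end{equation}
The Fourier transform of $\mathsf k$ is at least $\frac12$ when $u\ge1$, and it is positive when $u<1$. The total variation of $\mathsf k$ is at most $\frac32$. Moreover $\int\sqrt{|t|}\,P_u\le(2\pi)^{-1/2}<0.4$, and $\int\sqrt{|t|}\,F_\infty\le\frac{16}3\pi^{-3/2}<0.96$ because $F_\infty\le\min\{1,(\pi t)^{-2}\}$. Hence $\int\sqrt{|t|}\rd|\mathsf k|\le1.08$.

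\paragraph{Step 3: positivity on each line.}
Fix a sign in~\eqref{eq:Theta}, write $m(x\pm iy)=e^{\psi(x)}$, and put $f=e^{\psi/2}q_\pm$. The integrand becomes $e^{(\psi(x)-\overline{\psi(x-t)})/2}f(x)\overline{f(x-t)}$. Conjugating it and exchanging $x$ with $x-t$ reverses the sign of the exponent. So the real part of the double integral equals
\[
 \iint\cosh\Big(\frac{\psi(x)-\overline{\psi(x-t)}}2\Big)f(x)\overline{f(x-t)}\rd\mathsf k(t)\rd x .
\]
Since $|\cosh z-1|\le\cosh|z|-1$, Lemma~\ref{lem:multiplier}(iii) shows that this is at least
\[
 \Big(\inf\hat{\mathsf k}-\int\Big(\cosh\frac{\Omega(t)}2-1\Big)\rd|\mathsf k|(t)\Big)\norm f_2^2 .
\]
With $X=\sqrt{1+26|t|}$ we have $\Omega/2\le\frac{23}{24}(0.2505)+\frac1{24}\log X$. By the convexity of $\cosh$,
\[
 \cosh\frac{\Omega(t)}2-1\le\frac{23}{24}(\cosh0.2505-1)+\frac{X-1}{48}\le0.031+0.107\sqrt{|t|}.
\]
Its integral against $|\mathsf k|$ is thus at most $0.031\cdot1.5+0.107\cdot1.08<0.17$. Note that $|f|^2=|Gq|$ on the line. Setting $\cN(u)=\sum_\pm\int_0^M|(Gq)(x\pm\frac{iu}{4\pi})|\rd x$, we have shown that
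\[
 \Theta(u)\ge0.33\,\cN(u)\quad(1\le u\le S),\qquad\Theta(u)\ge-0.17\,\cN(1)\quad(0\le u<1).
\]

\paragraph{Step 4: combining the bounds.}
The function $|Gq|$ is periodic and subharmonic, so its mean over a horizontal line is a convex function of the height. Thus $\cN$ is even and convex, and hence nondecreasing on $[0,S]$. Using also Lemma~\ref{lem:multiplier}(i) and~\eqref{eq:lines},
\[
 \int_0^Se^{-u}\Theta(u)\rd u\ge\big(0.33(e^{-1}-e^{-10})-0.17(1-e^{-1})\big)\cN(1)\ge\frac{\cN(1)}{100}\ge\frac{\norm q_2^2}{50\,\omega}.
\]
Next,
\[
 2L=\int\hat q\,\overline{\hat\nu}\rd\xi\le\norm q_2\Big(\int_{|\xi|\le1}|\hat\nu|^2\rd\xi\Big)^{1/2}\le C\norm q_2\sqrt{B\Lambda L},
\]
so $\norm q_2^2\ge L/(CB\Lambda)$. Finally, $1/d_0\le B$ gives $\omega\le C(AB\Lambda)^{5/49}$. Inserting these bounds and~\eqref{eq:edge} into~\eqref{eq:split},
\[
 DL(0,\bm v)\ge\Big(\frac1{CA^{5/49}(B\Lambda)^{54/49}}-\frac C{A^2(B\Lambda)^{3/2}}\Big)L ,
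\]
where $C$ does not depend on $A$. Since $B\Lambda\ge1$, the second term is at most half the first once $A$ is large.
\end{proof}

It remains to allow arbitrary amplitudes. Let $\tilde\ba$ minimize $L(\cdot,\btau)$, and let $\tilde q$ and $\tilde L$ be the corresponding residual and loss. Then $\tilde q(\tau_j)=0$ for all $j$. Put $E=\norm{\bPhi\sum_j(a_j-\tilde a_j)\delta_{\tau_j}}_2$. By orthogonality,
\[
 L=\tilde L+E^2/2,\qquad DL(\ba-\tilde\ba,0)=E^2 .
\]
The definition of $\Lambda$, applied with zero true amplitudes, gives $\norm{\ba-\tilde\ba}_2^2\le\Lambda E^2/2\le\Lambda L$. Now write
\[
 DL(0,\bm v)=\Re\sum_jv_j\Big(\overline{\tilde a_j}\,\tilde q'(\tau_j)+\overline{(a_j-\tilde a_j)}\,\tilde q'(\tau_j)+\overline{a_j}\,(q-\tilde q)'(\tau_j)\Big).
\]
Lemma~\ref{lem:key} bounds the first of the three sums from below. For the other two, use~\eqref{eq:sampling} together with $|v_j|\le\omega$ and $\sum_j|a_jv_j|^2\le4\omega^2\Lambda L$. For a suitable $K_3\ge1$ we obtain
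\[
 DL(0,\bm v)\ge\frac{\tilde L}{K_3}-K_3E\sqrt L\ge\frac L{2K_3}-K_3^3E^2 .
\]
The direction $\bs^\circ=-2K_3\big(K_3^3(\ba-\tilde\ba),\bm v\big)$ therefore satisfies $DL(\bs^\circ)\le-L$. It has $k_j=2K_3\omega_j$, and the bounds just given on $\ba-\tilde\ba$ and $(a_jv_j)_j$ show that it has the required size. \qed

\begin{thebibliography}{99}
\footnotesize

\bibitem{moitra} A.~Moitra, ``Super-resolution, extremal functions and the condition number of Vandermonde matrices,'' in \emph{Proc. STOC}, 2015. arXiv:1408.1681.

\bibitem{fannjiang} A.~Fannjiang and W.~Li, ``Multidimensional Gradient-MUSIC: A global nonconvex optimization framework for optimal resolution,'' arXiv:2603.27379, 2026.

\bibitem{candes} E.~J. Cand\`es and C.~Fernandez-Granda, ``Towards a mathematical theory of super-resolution,'' \emph{Comm. Pure Appl. Math.}, vol.~67, 2014.

\bibitem{FC} M.~Ferreira Da Costa and Y.~Chi, ``Local geometry of nonconvex spike deconvolution from low-pass measurements,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~4, 2023. arXiv:2208.10073.

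\bibitem{TA} Y.~Traonmilin and J.-F. Aujol, ``The basins of attraction of the global minimizers of the non-convex sparse spike estimation problem,'' \emph{Inverse Problems}, vol.~36, 2020. arXiv:1811.12000.

\bibitem{gabet} J.~Gabet, M.~Kalra, M.~Ferreira Da Costa, and K.~Lee, ``Global convergence of ESPRIT with preconditioned first-order methods for spike deconvolution,'' arXiv:2502.08035, 2025.

\bibitem{kalra} M.~Kalra, M.~Ferreira Da Costa, and K.~Lee, ``Characterization of the basin of convexity for multi-snapshot spike deconvolution via variable projection,'' arXiv:2607.09593, 2026.

\bibitem{han} Y.~Han, Z.~Huang, Y.~Wang, and R.~Zhang, ``Performance analysis of OMP in super-resolution,'' arXiv:2208.09111, 2022.

\bibitem{ingham} A.~E. Ingham, ``Some trigonometrical inequalities with applications to the theory of series,'' \emph{Math. Z.}, vol.~41, 1936.

\bibitem{hockmann} M.~Hockmann, ``Analysis of the sparse super resolution limit using the Cram\'er--Rao lower bound,'' arXiv:2311.03178, 2023.

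\bibitem{kerner} I.~O. Kerner, ``Ein Gesamtschrittverfahren zur Berechnung der Nullstellen von Polynomen,'' \emph{Numer. Math.}, vol.~8, 1966.

\bibitem{HMR} M.~Hardt, T.~Ma, and B.~Recht, ``Gradient descent learns linear dynamical systems,'' \emph{J. Mach. Learn. Res.}, vol.~19, 2018. arXiv:1609.05191.

\bibitem{ZFZ} G.~Zhang, S.~Fattahi, and R.~Y. Zhang, ``Preconditioned gradient descent for over-parameterized nonconvex matrix factorization,'' in \emph{Proc. NeurIPS}, 2021. arXiv:2504.09708.

\bibitem{KNS} H.~Karimi, J.~Nutini, and M.~Schmidt, ``Linear convergence of gradient and proximal-gradient methods under the Polyak--\L{}ojasiewicz condition,'' in \emph{Proc. ECML PKDD}, 2016.

\bibitem{jaffard} S.~Jaffard, ``Propri\'et\'es des matrices `bien localis\'ees' pr\`es de leur diagonale et quelques applications,'' \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, vol.~7, 1990.

\bibitem{gallagher} P.~X. Gallagher, ``The large sieve,'' \emph{Mathematika}, vol.~14, 1967.

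\bibitem{GR} I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th~ed. Academic Press, 2007.

\end{thebibliography}

\end{document}
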